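\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\Av}{\mathsf A}

\title[Monochromatic polynomial patterns]{Asymptotically sharp bounds for the monochromatic pattern $y,\ x,\ x+y,\ \dots,\ x+y^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k\geq2$ be fixed. We prove that every $r$-colouring of $\{1,\dots,N\}$ contains a monochromatic pattern $y,x,x+y,x+y^2,\dots,x+y^k$ as soon as $N\geq\exp(Cr^Ck^r)$. Consequently the least number of colours with which the pattern can be avoided is
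\[
\frac{\log\log N}{\log k}+O_k(\log\log\log N).
\]
We also determine the least possible number of monochromatic patterns, up to a factor $\exp(Cr^C)$.
\end{abstract}

\maketitle

\section{Introduction}

A set of integers of positive upper density contains two elements which differ by a non-zero square. This theorem of Furstenberg \cite{Fur} and S\'ark\"ozy \cite{Sar} has long served as a test of quantitative methods. Wang \cite{Wang} obtained a bound for the patterns $p_1,p_1+(p_2-1)^k$ in subsets of the primes by running an increment argument inside a sparse set. For such two-point patterns the shape of the density bound is now understood. Green and Sawhney \cite{GS} saved a factor $\exp(c\sqrt{\log N})$ for squares, and the preprints \cite{O1,O2} save a small power of $N$, for squares and for polynomials at prime arguments.

Much less is known about the longer patterns $x,x+y,\dots,x+y^k$. Dense sets contain them by the theorem of Bergelson and Leibman \cite{BL}. The first bounds are due to Peluse and Prendiville \cite{PP} and Peluse \cite{Pel}. Polylogarithmic bounds for all $k$ were proved by Shao and Wang \cite{SW} and, with $y$ a shifted prime, by Krause, Mousavi, Tao and Ter\"av\"ainen \cite{KMTT}. These are very far from the known constructions.

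In Wang's pattern the parameter $p_2$ comes from the same ambient set as the other two terms. We ask for more, namely that the parameter lie in the set itself. Thus we look for
\begin{equation}\label{pattern}
y,\quad x,\quad x+y,\quad x+y^2,\quad\dots,\quad x+y^k\qquad(x,y\geq1).
\end{equation}
The odd numbers show that positive density does not force \eqref{pattern}. However, every finite colouring of the positive integers contains a monochromatic copy of it. This was shown by Bergelson \cite{Ber} for $y,x,x+y^2$, and in general it is a case of the polynomial Brauer theorem of Bergelson and McCutcheon \cite{BM}. Let $B_k(r)$ be the least $N$ such that every $r$-colouring of $[N]=\{1,\dots,N\}$ contains a monochromatic pattern \eqref{pattern}.

The closest quantitative results that we know of concern Bergelson's three-term pattern.

\begin{theorema}[Sanders \cite{San}]
If some $r$-colouring of $[N]$ has no monochromatic $y,x,x+y^2$, then $N\leq\exp\exp\exp(O(r))$.
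\end{theorema}

\begin{theoremb}[Prendiville \cite{Pre}]
If $N$ is large enough in terms of $r$, then every $r$-colouring of $[N]$ has $\gg_rN^{3/2^r}$ monochromatic patterns $y,x,x+y^2$.
\end{theoremb}

In the other direction, put $a_1=1$ and $a_{i+1}=a_i+a_i^k$, and give colour $i$ to $[a_i,a_{i+1})$. No class contains $y,x,x+y^k$, so $B_k(r)\geq a_{r+1}\geq2^{k^{r-1}}$. Similarly, use one colour on each interval $(N^{k^{-i}},N^{k^{1-i}}]$ with $1\leq i<r$, and the last colour on $[1,N^{k^{1-r}}]$. This leaves at most $N^{(k+1)/k^r}$ monochromatic patterns. We prove that these two colourings are essentially the best ones.

\begin{theorem}\label{main}
For every $k\geq2$ there is a constant $C$ with the following property. If $r\geq1$ and $N\geq\exp(Cr^Ck^r)$, then in every $r$-colouring of $[N]$ there are at least
\[
\exp(-Cr^C)\,N^{(k+1)/k^r}
\]
pairs $(x,y)$ for which the numbers \eqref{pattern} lie in $[N]$ and have the same colour. In particular,
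\[
\log\log B_k(r)=r\log k+O_k(\log 2r).
\]
\end{theorem}

Taking $k=2$ and discarding $x+y$, we lower the bound of Theorem A by one exponential and find the leading constant in the top exponent. We also recover Theorem B with explicit dependence on $r$. For the full pattern we are not aware of any earlier doubly exponential bound. We do not know whether the factor $r^C$ is needed. Our method does not improve the density bounds quoted above, and we do not treat colourings of the primes.

The proof rests on a description of the set of admissible $y$. For one set in $[N]$ it reads as follows. Here $F_M$ is the Poisson kernel \eqref{poisson}, a bump of width about $1/M$ at the origin of a torus.

\begin{theorem}\label{second}
For every $k\geq2$ there are $c,C>0$ such that the following holds. Let $0<\delta\leq c$, put $U=\exp(\delta^{-C})$, and let $A\subseteq[N]$ with $|A|\geq\delta N$ and $N\geq U$. There are $\theta\in\T^n$ with $n\leq\delta^{-C}$, numbers $q,M\leq U$ and $Y\geq N^{1/k}/U$ with this property. If $y\in q\Z\cap[Y]$ is drawn with probability proportional to $\prod_{j=1}^kF_M(\theta y^j)$, then with probability at least $1-\delta$ there are at least $c\delta^{k+1}N$ values of $x$ with $x,x+y,\dots,x+y^k\in A$.
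\end{theorem}

\subsection*{Outline of the argument}
We descend through the scales $N,N^{1/k},N^{1/k^2},\dots$. At each scale we construct a polynomial Bohr weight, as in Theorem \ref{second}, and choose a colour class which has relative density at least $1/r$ for it. The weight is built so that almost all of its mass lies on admissible $y$ for each class chosen earlier. After $r+1$ scales a colour repeats, and we are done.

The weights live on sets of density $\exp(-r^{O(1)})$. If the cost of one scale depended on the absolute density of the classes chosen before, the losses would compound. So the increment argument has to be run inside these sparse sets, with bounds that depend on the relative density only. The main difficulty is that we can only afford to make $y$ divisible by the primes up to $r^{O(1)}$, whereas denominators up to $\exp(r^{O(1)})$ affect the count. This is dealt with by a relative form of the multilinear Weyl inequality.

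Several ingredients come from earlier work. Polynomial Bohr sets appear in colouring problems in \cite{GSan,GL,Pre}, and we use Bourgain's regular Bohr sets \cite{Bou}. Lemma \ref{cleaning} is a form of the factorisation argument of Green and Tao \cite{GT}, arranged to cost only polynomially in the dimension. Lemma \ref{restriction} is in the spirit of Green's transference method \cite{Gr}. Passing to a product system in order to control a mean square in $y$ is standard in ergodic theory, see \cite{FK}. Hypercontractivity was applied to rational frequencies in \cite{GS}, and a moment bound like Lemma \ref{lift}, for bounded functions, is used in \cite{O1}.

Section 2 fixes notation and states the results that we quote. Section 3 constructs the weights and shows that they are equidistributed at all later scales. Section 4 proves the relative Weyl inequality. Section 5 derives a local inverse theorem from it, and Section 6 iterates that theorem.

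\section{Notations and Preliminaries}

\subsection{Notations}
We write $[X]=\{1,\dots,\lfloor X\rfloor\}$, $\T=\mathbb R/\Z$ and $e(t)=e^{2\pi it}$. Averages are denoted by $\E$, and $L^p$ norms of functions refer to probability measures. For $m\in\Z^n$ put $|m|=\sum|m_i|$. For $u\in\T^n$ let $\|u\|$ be the largest distance from a coordinate of $u$ to $\Z$. The integer $k\geq2$ is fixed. Implied constants, and the positive constants $c,C$, depend on $k$ only.

Given a small $\delta>0$, put
\begin{gather*}
\gamma=\delta^{4k+8},\qquad d=\lceil\delta^{-4k-11}\rceil,\qquad L=e^{1/\delta},\qquad K=\exp(d^3),\\
Q=K^{C_1},\qquad T=Q^{C_2},\qquad w=d^{C_3}.
\end{gather*}
The constants $C_1,C_2,C_3$ are large in terms of $k$, and $\delta$ is small in terms of them. Before Section 6 no other constant depends on $C_1,C_2,C_3$. Note that $L$ exceeds any fixed power of $d$ or of $\log T$, and that $K$ exceeds any fixed power of $L^{d^2}$.

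A quantity is \emph{negligible} if it is $O(Q^CT^{-c})$. Since $C_2$ is large, every negligible quantity that we meet is less than $Q^{-10}$. By Markov's inequality, a function with negligible $L^1$ norm is negligible outside a set of negligible measure.

All tori have dimension $n\leq d$. We put $\M=\{m\in\Z^n:|m|\leq L^{10d+10}\}$, so that $|\M|\leq K$. For $1\leq M\leq L^{10d+10}$ the Poisson kernel on $\T^n$ is
\begin{equation}\label{poisson}
F_M(u)=\sum_{m\in\Z^n}e^{-|m|/M}e(m\cdot u).
\end{equation}
The closed formula for the one-dimensional kernel gives
\begin{equation}\label{loglip}
(3M)^{-n}\leq F_M(u)\leq(3M)^n,\qquad F_M(u+u')\leq e^{2\pi nM\|u'\|}F_M(u).
\end{equation}
So a product of at most $k+2$ such kernels lies between $K^{-1}$ and $K$. The terms of \eqref{poisson} with $|m|>LM$ have total size at most $e^{-L/2}(6M)^n$. This is negligible, and we discard these terms without comment.

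\subsection{Preliminaries}
We quote three results. The first is a form of Weyl's inequality \cite[Proposition 4.3 and Lemma 4.5]{GT}.

\begin{lemma}\label{weyl}
Let $P(t)=\sum_{i\leq k}\alpha_it^i$ be a real polynomial, let $0<\eta<1/2$ and let $H\geq\eta^{-C}$.
\begin{enumerate}
\item If $|\E_{t\in[H]}e(P(t))|\geq\eta$, there is $1\leq s\leq\eta^{-C}$ with $\|s\alpha_i\|\leq\eta^{-C}H^{-i}$ for all $i\geq1$.
\item If $P(t)\bmod1$ lies in an interval of length $\epsilon\leq\eta/2$ for at least $\eta H$ values $t\in[H]$, there is $1\leq s\leq\eta^{-C}$ with $\|s\alpha_i\|\leq\epsilon\eta^{-C}H^{-i}$ for all $i\geq1$.
\end{enumerate}
\end{lemma}

The second is the multilinear Weyl inequality of Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW}, which builds on \cite{PP,Pel}.

\begin{lemma}\label{multiweyl}
Let $1<p_1,\dots,p_k<\infty$ with $1/p=\sum1/p_j<1$. Let $T_1,\dots,T_k$ be commuting invertible measure-preserving maps of a probability space, let $g_j\in L^{p_j}\cap L^2$, and let $R,H\geq1$. Suppose that for some $i$ the spectral measure of $g_i$ with respect to $T_i$ vanishes on
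\[
\{\xi\in\T:\|\xi-a/s\|\leq R/H^i\text{ for some }a\in\Z,\ 1\leq s\leq R\}.
\]
Then, with constants depending only on $k$ and the $p_j$,
\[
\Bigl\|\E_{z\in[H]}\prod_{j=1}^kg_j\circ T_j^{z^j}\Bigr\|_p\ll(R^{-c}+H^{-c})\prod_{j=1}^k\|g_j\|_{p_j}.
\]
\end{lemma}

In \cite{KMPWW} this is stated for the coordinate shifts of $\Z^k$. To transfer it, apply it with $R/2$ to the functions $\mathbf x\mapsto g_j(T_1^{-x_1}\cdots T_k^{-x_k}\zeta)\psi(\mathbf x/X)$, where $\psi$ is a Schwartz function with compactly supported Fourier transform. Then integrate over $\zeta$ and let $X\to\infty$.

The third is the hypercontractive inequality for global functions of Keller, Lifshitz and Marcus \cite{KLM}. On a product of finite abelian groups, let $\mathrm T_\varrho$ be the operator which multiplies a character by $\varrho^j$ if that character is non-trivial in exactly $j$ coordinates.

\begin{lemma}\label{hyper}
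Let $G$ be a real function on such a product and let $B\geq1$. Suppose that for all $j\geq0$, every function obtained from $G$ by fixing $j$ coordinates has $L^2$ norm at most $\Gamma B^j$. Then $\|\mathrm T_\varrho G\|_{2k}\ll\Gamma$ for $0<\varrho\leq c/B$.
\end{lemma}

This is the main theorem of \cite{KLM}, applied to $G+2\Gamma$. Finally, we use Bessel's inequality in the following weighted form. If $\Phi\geq0$ on $[H]$ and $\Psi\subset\T$ is finite, then
\begin{equation}\label{bessel}
\sum_{\psi\in\Psi}\bigl|\E_{t\in[H]}a(t)\Phi(t)e(\psi t)\bigr|^2\leq\|\mathcal G\|\ \E_{t\in[H]}|a(t)|^2\Phi(t),
\end{equation}
where $\|\mathcal G\|$ is the operator norm of the matrix $\bigl(\E_t\Phi(t)e((\psi-\psi')t)\bigr)_{\psi,\psi'\in\Psi}$.

\section{Exponential sum estimates}

For an integer $q$ put $q^*=\prod_{p\mid q}p^{\lfloor\log Q/\log p\rfloor}$. Every integer up to $Q$ whose prime factors all divide $q$ is a divisor of $q^*$. A \emph{state} is a pair $(q,Y)$, where $q$ is divisible by all primes up to $w$ and
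\begin{equation}\label{large}
Y\geq(qq^*T)^{10k}.
\end{equation}
We shall check \eqref{large} in Section 6 for every pair that occurs. The parameter $y$ will run over $q\Z\cap[Y]$.

A state has $k+1$ \emph{levels}. For $1\leq j\leq k$ put $b_j=q^j$ and $Y_j=Y^j$; these describe the range of $y^j$. Put also $b_0=q^k$ and $Y_0=Y^{1/2}$. At each level we set $H_j=\lfloor Y_j/(b_jq^*Q)\rfloor$, so that $H_j\geq T^3$, and use three \emph{windows}
\[
W_j^-=b_jq^*\cdot[H_j/Q],\qquad W_j=b_jq^*\cdot[H_j],\qquad W_j^+=b_j\Z\cap[-L^4Y_j,L^4Y_j].
\]
For $\beta\in\T$ let $|\beta|_j=\|b_j\beta\|Y_j/b_j$. This is subadditive, and $\|\beta n\|\leq|\beta|_j|n|/Y_j$ for $n\in b_j\Z$.

A \emph{refinement} replaces $(q,Y)$ by $(qq^*t,Y/T^6)$ for some integer $1\leq t\leq TK$. If $|\cdot|_j'$ refers to the new state, then
\begin{equation}\label{refine}
|\beta|_j'\leq\frac{|q^*t\beta|_j}{q^*t\,T^3}\leq\frac{|\beta|_j}{T^3}.
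\end{equation}

A \emph{system} is a triple $(\alpha,\Lambda,j)$ with $\alpha\in\T^n$, $\Lambda\geq1$ and $0\leq j\leq k$. We call $m\in\M$
\begin{itemize}
\item \emph{null} if $\Lambda|m\cdot\alpha|_j\leq1/T$;
\item \emph{major} if $\Lambda|sq^*m\cdot\alpha|_j\leq q^*T$ for some $1\leq s\leq T$.
\end{itemize}
The state is \emph{clean} for the system if every major vector is null. The \emph{rank} of the system is the largest dimension of a subspace $V\subseteq\mathbb Q^n$ such that $V\cap\M$ spans $V$ and consists of null vectors. By \eqref{refine}, null vectors stay null under refinement, so the rank never decreases.

\begin{lemma}[Cleaning]\label{cleaning}
If the state is clean for a system, then its null vectors are exactly the elements of $V\cap\M$, where $V$ is their span. If the state is not clean, then some refinement increases the rank.
\end{lemma}

\begin{proof}
Let $m_1,\dots,m_i\in\M$ be linearly independent. By Cramer's rule there is an integer $1\leq\Delta\leq K$ such that every $m\in\M$ in their span satisfies $\Delta m=\sum a_lm_l$, with integers $a_l$ and $\sum|a_l|\leq K$. If the $m_l$ are null, it follows that $m$ is major, with $s=\Delta$. This proves the first assertion.

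For the second, take a subspace which realises the rank, with a basis $m_1,\dots,m_{i-1}\in\M$. Let $m_i$ be major, with multiplier $s$, but not null. Then $m_i$ lies outside the subspace, and $\Lambda|sq^*m_l\cdot\alpha|_j\leq q^*T$ for all $l\leq i$. Hence $\Lambda|q^*s\Delta\,m\cdot\alpha|_j\leq Kq^*T$ for all $m\in\M$ in the span of $m_1,\dots,m_i$. By \eqref{refine}, the refinement with $t=s\Delta$ makes all these vectors null.
\end{proof}

At a clean state we call $V$ the \emph{null space} of the system. Its dimension is the rank.

Now let $\theta\in\T^n$, and suppose that the state is clean for the systems $(\theta,1,j)$, $0\leq j\leq k$. We then say that it is \emph{clean for $\theta$}, and write $V_j$ for the null spaces.

\begin{lemma}\label{linear}
Let $m\in\M$, let $W\in\{W_j^-,W_j\}$, and let $a/s$ be a reduced fraction with $s\leq Q$. Up to a negligible error,
\[
\E_{n\in W}\,e\Bigl((m\cdot\theta)n+\frac as\cdot\frac n{b_jq^*}\Bigr)=1_{m\in V_j}1_{s=1}.
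\]
Likewise, if $m_1,\dots,m_k\in\M$, then up to a negligible error
\[
\E_{y\in q\Z\cap[Y]}\,e\Bigl(\sum_{j=1}^k(m_j\cdot\theta)y^j\Bigr)=\prod_{j=1}^k1_{m_j\in V_j}.
\]
\end{lemma}

\begin{proof}
The phases that come from null vectors are $O(1/T)$ modulo $1$, which settles the cases $m\in V_j$ and $m_j\in V_j$ for all $j$. If $m\notin V_j$, then $m$ is not major, so $|W|\cdot\|b_jq^*m\cdot\theta+a/s\|\gg T/Q^3$ and the first average is negligible. If the second average exceeds $T^{-c}$ for a small $c$, then Lemma \ref{weyl}(1) shows that every $m_j$ is major, hence null.
\end{proof}

Put $M=L^{10n+5}$ and $F=F_M$. The \emph{Bohr weight} attached to $(q,Y,\theta)$ is
\[
\nu(y)=Z^{-1}\prod_{j=1}^kF(\theta y^j)\qquad(y\in I=q\Z\cap[Y]),
\]
where $Z$ is chosen so that $\E_I\nu=1$. We write $\nu(E)=\E_I1_E\nu$. We also set
\[
Z_j=\sum_{m\in V_j\cap\Z^n}e^{-|m|/M}\geq1,\qquad\lambda_j(n)=\frac{F(\theta n)}{Z_jH_j}1_{W_j}(n).
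\]
The constant function $1$ on $[N]$ also counts as a Bohr weight, with $q=1$, $Y=N$ and a torus of dimension $0$.

\begin{lemma}\label{weight}
\leavevmode
\begin{enumerate}
\item Up to negligible errors, $Z=Z_1\cdots Z_k$ and $\lambda_j$ has mass $1$. If $\nu$ is expanded by \eqref{poisson} and any set of terms is deleted, the resulting function has mean of modulus at most $2$.
\item For $1\leq j\leq k$, both $\nu(\{y:\|\theta y^j\|>L/M\})$ and $\lambda_j(\{n:\|\theta n\|>L/M\})$ are $O(d/L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{linear}, since the coefficients in \eqref{poisson} are positive. For (2), let $u$ be the $a$-th coordinate of $\theta y^j$ or of $\theta n$, and let $\mathbf e_a$ be the $a$-th unit vector. For $|l|\leq M/L$, Lemma \ref{linear} shows that the mean of $e(lu)$ under the measure in question is, up to a negligible error,
\[
Z_j^{-1}\sum_{m\in V_j\cap\Z^n}e^{-|m-l\mathbf e_a|/M}\geq e^{-1/L}.
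\]
Average this over $|l|\leq M/L$. If $\|u\|>L/M$, the average of $e(lu)$ over $l$ is at most $1/2$. So this event has measure $O(1/L)$. Now sum over $a$.
\end{proof}

Next we examine a Bohr weight from a much smaller scale. Let $\nu_\circ$ be a Bohr weight on $I_\circ=q_\circ\Z\cap[X]$, with data $\theta_\circ,M_\circ,Z_\circ$. We call it \emph{earlier} than $(q,Y,\theta)$ if
\[
q_\circ\mid q,\qquad Y^k\leq X/T,\qquad\theta_\circ\text{ is a proper initial segment of }\theta.
\]
The last condition gives $M_\circ\leq M/L^{10}$. We identify $I_\circ$ with the cyclic group $q_\circ\Z/q_\circ|I_\circ|\Z$, so that translation by $q\Z$ preserves averages over $I_\circ$. Call $x\in I_\circ$ \emph{interior} if it is at distance more than $L^4Y^k$ from both ends. A negligible proportion of points are not interior. For the others, shifts by elements of a window do not wrap around.

We say that the state is \emph{clean for $\nu_\circ$} if it is clean for the systems
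\begin{equation}\label{oldsystems}
(q_\circ^{l-1}\theta_\circ,\ |I_\circ|^{l-1},\ j)\qquad(2\leq l\leq k,\ 0\leq j\leq k).
\end{equation}
Assume this, and let $V_{l,j}$ be their null spaces. Write $\nu_\circ=\ell v$, where $\ell(x)=Z_\circ^{-1}F_{M_\circ}(\theta_\circ x)$ and $v(x)=\prod_{l=2}^kF_{M_\circ}(\theta_\circ x^l)$. Put
\[
\bar v_j(x)=\prod_{l=2}^k\ \sum_{m\in V_{l,j}}e^{-|m|/M_\circ}e\bigl((m\cdot\theta_\circ)x^l\bigr),\qquad\omega_j=\ell\,\bar v_j,\qquad\kappa_j=v/\bar v_j,
\]
where $m$ runs over integer vectors. Each factor of $\bar v_j$ is an average of $F_{M_\circ}$ over a coset of a subtorus. Hence $K^{-1}\leq\bar v_j\leq K$. By Lemma \ref{weight}(1),
\begin{equation}\label{split}
\nu_\circ=\omega_j\kappa_j,\qquad\E_{I_\circ}\omega_j\leq2.
\end{equation}
At level $j$ the factor $\omega_j$ is almost periodic and the factor $\kappa_j$ is equidistributed, in the following sense.

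\begin{lemma}\label{uniform}
Let $0\leq j\leq k$.
\begin{enumerate}
\item If $x$ is interior and $n\in W_j^+$, then $\bar v_j(x+n)-\bar v_j(x)$ is negligible. If also $\|\theta n\|\leq L^4/M$, then $\omega_j(x+n)=(1+O(1/L))\omega_j(x)$.
\item Let $W$ be a window of level $j$ and let $a:W\to\mathbb C$ satisfy $|a|\leq Q$. Then
\[
\E_{x\in I_\circ}\bigl|\E_{n\in W}a(n)(\kappa_j(x+n)-1)\bigr|\quad\text{is negligible.}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The difference $(x+n)^l-x^l$ is $nq_\circ^{l-1}$ times an integer of size $O(|I_\circ|^{l-1})$. So for null $m$ the phase $(m\cdot\theta_\circ)x^l$ changes by $O(L^4/T)$ modulo $1$. The factor $\ell$ is controlled by \eqref{loglip} and $M_\circ\leq M/L^{10}$.

(2) Every window $W$ is covered by $O(|W|/|W_j^-|)$ disjoint translates of $W_j^-$. So we may take $W=W_j^-=b\cdot[H]$, where $b=b_jq^*$. We have $\kappa_j-1=(v-\bar v_j)/\bar v_j$, and by (1) the denominator may be taken outside the average over $n$. It therefore suffices to show that $\E_x|\E_na(n)e(P(x+n))|^2$ is negligible, where
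\[
P(x)=\sum_{l=2}^k(m_l\cdot\theta_\circ)x^l,\qquad m_l\in\M,\qquad m_l\notin V_{l,j}\text{ for some }l.
\]
By Cauchy--Schwarz this mean square is at most
\[
Q^2\,\E_{n,n'}\bigl|\E_xe(P(x+n)-P(x+n'))\bigr|\leq Q^2\Bigl(\E_{x,x'}\bigl|\E_ne(P(x+n)-P(x'+n))\bigr|^2\Bigr)^{1/2}.
\]

Suppose that the last mean exceeds $2\eta$, where $\eta=T^{-c}$. Then we can fix $x'$ so that the inner average has modulus at least $\eta$ for a proportion $\eta$ of the $x$. Write $n=bt$. The coefficient of $t$ in the phase is $b(P'(x)-P'(x'))$. By Lemma \ref{weyl}(1) and the pigeonhole principle, there is $s\leq\eta^{-C}$ such that $sbP'(x)\bmod1$ lies in a fixed interval of length $\eta^{-C}/H$ for a proportion $\eta^C$ of the $x\in I_\circ$. Lemma \ref{weyl}(2), applied in the variable $x/q_\circ$, gives $s'\leq\eta^{-C}$ with
\[
\|s'bq_\circ^{l-1}m_l\cdot\theta_\circ\|\leq\eta^{-C}H^{-1}|I_\circ|^{1-l}\qquad(2\leq l\leq k).
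\]
Since $H\gg Y_j/(b_jq^*Q^2)$, every $m_l$ is major if $c$ is small. This contradicts cleanness.
\end{proof}

\section{A relative Weyl inequality}

Fix a state. Let $(\tau_n)_{n\in q\Z}$ be a measure-preserving action on a probability space $\Omega$, and write $\Av_jg=\E_{n\in W_j}g\circ\tau_n$. The point of the next result is that the functions may be as large as $K^{10}$, while the error is a power of $1/w$ with no factor $K$.

\begin{proposition}\label{relative}
Let $g_j,\Phi_j$ $(0\leq j\leq k)$ be real functions on $\Omega$ with $|g_j|\leq\Phi_j\leq K^{10}$ and $\E\Phi_0\leq1$. Suppose that for all $\zeta\in\Omega$ outside a set of measure $1/Q$,
\begin{enumerate}
\item $\Av_j\Phi_j(\zeta)\leq10$ for $1\leq j\leq k$;
\item $|\E_{t\in[H_j]}\Phi_j(\tau_{b_jq^*t}\zeta)e(at/s)|\leq1/Q$ for $0\leq j\leq k$ and all reduced $a/s$ with $1<s\leq Q$.
\end{enumerate}
Then for each $1\leq i\leq k$, with $y$ averaged over $q\Z\cap[Y]$,
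\[
\Bigl|\E_y\E_\zeta\,g_0(\zeta)\prod_{j=1}^kg_j(\tau_{y^j}\zeta)\Bigr|\ll\E_y\E_\zeta\,\Phi_0(\zeta)\,|\Av_ig_i(\tau_{y^i}\zeta)|+w^{-c}.
\]
\end{proposition}

Put $R_0=K$ and $R_j=R_{j-1}^{C_4}$, where $C_4$ is large in terms of $k$. We take $C_1$ so large that $Q\geq R_k^{100k}$. Let $\mathcal F_R$ be the set of reduced fractions $a/s\in\T$ with $s\leq R$ and $(s,q)=1$. Let $D$ be the least common multiple of the denominators in $\mathcal F_{R_k}$. All prime factors of $D$ exceed $w$. We first need a moment bound on $\Z/D\Z$.

\begin{lemma}\label{lift}
Let $g,\Phi$ be real functions on $[H]$ with $|g|\leq\Phi$ and $\E\Phi\leq10$. Suppose that $|\E_t\Phi(t)e(at/s)|\leq1/Q$ for all reduced $a/s$ with $1<s\leq Q$. For $1\leq R\leq R_k$ put
\[
G_R(l)=\sum_{\psi\in\mathcal F_R}\E_{t\in[H]}g(t)e(\psi(l-t))\qquad(l\in\Z/D\Z).
\]
Then $\|G_R\|_{2k}\ll R^{4/C_3}$.
\end{lemma}

\begin{proof}
View $\Z/D\Z$ as a product with one coordinate for each prime. Let $\varrho=d^{-4}$ and $G=\mathrm T_\varrho^{-1}G_R$. A denominator in $\mathcal F_R$ has at most $\log R/\log w$ prime factors. So the coefficients of $G$ are those of $G_R$, multiplied by factors of size at most $R^{4/C_3}$.

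Fix the coordinates of $l$ at a set $J$ of primes. Write each denominator as $s=s_1s_2$, where $s_1$ is composed of primes in $J$ and $s_2$ of the others. There are at most $(1+\log_2Q)^{|J|}$ values of $s_1$. The sum over the numerators modulo $s_1$ is a Ramanujan sum in $l-t$. It is a signed sum of at most $2^{|J|}$ functions $s_01_{t\equiv l\ (s_0)}$ with $s_0\mid s_1$. Therefore the restriction of $G$ is a sum of at most $(4\log_2Q)^{|J|}$ trigonometric polynomials in the free coordinates. In each of them the coefficient at $a/s_2$ has modulus at most
\[
R^{4/C_3}\,\bigl|\E_t\,s_01_{t\equiv l\ (s_0)}\,g(t)e(-at/s_2)\bigr|.
\]

Apply \eqref{bessel} with the weight $s_01_{t\equiv l\ (s_0)}\Phi(t)$, and expand the congruence in additive characters. The weight has mean at most $10+R/Q$. Since $s_0$ is coprime to every $s_2$ and $R^3\leq Q$, the off-diagonal entries of $\mathcal G$ have modulus at most $R/Q$. There are at most $R^2$ rows, so $\|\mathcal G\|\ll1$. Thus each of our polynomials has $L^2$ norm $O(R^{4/C_3})$. Since $\varrho\log Q=C_1/d$ is small, Lemma \ref{hyper} completes the proof.
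\end{proof}

\begin{proof}[Proof of Proposition \ref{relative}]
We first project onto rational frequencies, at a precision which absorbs all powers of $K$. For $1\leq j\leq k$ put
\[
\Pi_jg=\sum_{\psi\in\mathcal F_{R_j}}\E_{t\in[H_j]}e(-\psi t)\,g\circ\tau_{b_jq^*t}.
\]
Then $|\Pi_jg_j|\leq K^{10}R_j^2$. In the spectral variable $\xi$ of $T_j=\tau_{q^j}$, the operator $\Pi_j$ has multiplier $\sum_\psi\E_te((q^*\xi-\psi)t)$. The fractions are $R_j^{-2}$-separated, so the multiplier is bounded by $2$. Suppose that $\|\xi-a/s\|\leq R_j\lfloor Y/q\rfloor^{-j}$ with $s\leq R_j$. Then $q^*a/s\in\mathcal F_{R_j}$, and the multiplier is $1+O(R_j/Q)$.

It follows that $g_j-\Pi_jg_j$ is a sum of two functions. One has $L^2$ norm $O(K^{10}R_j/Q)$. The other has $L^2$ norm $O(K^{10})$ and satisfies the spectral hypothesis of Lemma \ref{multiweyl} with $R=R_j$. We replace $g_j$ by $\Pi_jg_j$ for $j=1,\dots,k$ in turn, using that lemma with $p_j=2$ and the other exponents equal to $2k$. The $j$-th replacement costs
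\[
O\bigl(R_{j-1}^{12(k+1)}(R_j^{-c}+R_j/Q)\bigr)=O(1/K).
\]
The new integrand is bounded by $Q^{1/2}$.

Next we introduce short averages. Put $b=b_0q^*$. Replace $(\zeta,y)$ by $(\tau_{bl}\zeta,y+bz)$ and average over $l,z\in[H_0]$. As $bH_0\leq Y^{1/2}$, the error is negligible. Now fix $(\zeta,y)$. At a cost $O(Q^{-1/2})$ we may assume that none of $\zeta,\tau_y\zeta,\dots,\tau_{y^k}\zeta$ is exceptional.

Let $G_{j,R}$ be the function of Lemma \ref{lift} for $t\mapsto g_j(\tau_{y^j+b_jq^*t}\zeta)$ on $[H_j]$, with cutoff $\min(R,R_j)$. The displacement $bl+(y+bz)^j-y^j$ is a multiple of $b_jq^*$ and has size $O(Y^{j-1/2})$. Shifting $t$ in the definition of $\Pi_j$ therefore gives, up to a negligible error,
\[
\Pi_jg_j(\tau_{bl+(y+bz)^j}\zeta)=G'_{j,R_k}\bigl(bl+(y+bz)^j\bigr),\qquad G'_{j,R}(x)=G_{j,R}\Bigl(\frac{x-y^j}{b_jq^*}\Bigr).
\]
The division takes place in $\Z/D\Z$, where $b_jq^*$ and $b$ are units. This change of variable preserves norms and denominators. When the product over $j$ is expanded, each term has period at most $R_k^k$ in $z$. So with negligible error the average over $z\in[H_0]$ equals $\Delta_{R_k}(bl)$, where
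\[
\Delta_R(x)=\E_{z\in\Z/D\Z}\prod_{j=1}^kG'_{j,R}(x+z^j).
\]

Since $\mathcal F_w=\{0\}$, the function $\Delta_w$ is the constant $\prod_j\Av_jg_j(\tau_{y^j}\zeta)$. The difference $\Delta_{2R}-\Delta_R$ is a sum of $k$ averages, each with one factor whose frequencies all have denominator greater than $R$. Apply Lemma \ref{multiweyl} on $\Z/D\Z$, with all $p_j=2k$ and with $H\to\infty$. Together with Lemma \ref{lift} it gives
\[
\|\Delta_{2R}-\Delta_R\|_2\ll R^{-c+4k/C_3}\ll R^{-c/2}.
\]
Summing over $R=2^hw$, we find that $\Delta'=\Delta_{R_k}-\Delta_w$ has $L^2$ norm $O(w^{-c/2})$.

The function $\Delta'$ has at most $R_k^{2k}$ frequencies, and their differences have denominators at most $R_k^{2k}$. Hypothesis (2) at level $0$ therefore gives
\[
\E_{l\in[H_0]}\Phi_0(\tau_{bl}\zeta)|\Delta'(bl)|^2\leq(\Av_0\Phi_0(\zeta)+1)\|\Delta'\|_2^2.
\]
By Cauchy--Schwarz and hypothesis (1),
\[
\bigl|\E_{l\in[H_0]}g_0(\tau_{bl}\zeta)\Delta_{R_k}(bl)\bigr|\ll\Av_0\Phi_0(\zeta)\,|\Av_ig_i(\tau_{y^i}\zeta)|+(\Av_0\Phi_0(\zeta)+1)w^{-c/2}.
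\]
Average this over $\zeta$ and $y$. Shifts by elements of $W_0$ change $\Av_ig_i$ negligibly, so in the first term we may replace $\Av_0\Phi_0$ by $\Phi_0$.
\end{proof}

\section{A Local Inverse Theorem}

Throughout this section $\nu_\circ$ is a Bohr weight earlier than $(q,Y,\theta)$, and the state is clean for $\theta$ and for $\nu_\circ$. We keep the notation of Section 3. Let $A\subseteq I_\circ$ satisfy $\nu_\circ(A)\geq\delta$. Put
\[
f_0=1_A\nu_\circ,\qquad f_j=1_A\kappa_j\quad(1\leq j\leq k),\qquad\rho(y)=\E_{x\in I_\circ}f_0(x)\prod_{j=1}^kf_j(x+y^j).
\]
Thus $f_0=\omega_jf_j$ for every $j\geq1$.

Let $\phi_j=\omega_j^{1/2}f_j$. Expand it on the cyclic group $I_\circ$ as $\phi_j(x)=\sum_\xi\hat\phi_j(\xi)e(\xi x)$, choosing one representative $\xi\in\T$ of each character. Let $\sigma_j$ be the measure on $\T$ with mass $|\hat\phi_j(\xi)|^2$ at $\xi$. Its total mass is at most $K^3$. It depends on $(q,Y,\theta)$ only through the null spaces of the systems \eqref{oldsystems}. Define
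\begin{align*}
S_j&=\{\xi:|\xi-m\cdot\theta|_j\leq L^{-5}\text{ for some }|m|\leq ML^{-5}\},\\
S_j'&=\{\xi:|q^*(\xi-m\cdot\theta)|_j\leq q^*Q^2\text{ for some }|m|\leq ML\}.
\end{align*}

\begin{proposition}[Local inverse theorem]\label{inverse}
At least one of the following holds.
\begin{enumerate}
\item (There is a new frequency.) $\sigma_j((\xi+S_j')\setminus S_j)>\gamma$ for some $1\leq j\leq k$ and $\xi\in\T$.
\item (Almost every $y$ is admissible.) $\rho(y)\geq c\delta^{k+1}$ for all $y\in I$ outside a set of $\nu$-measure at most $\delta/2$.
\end{enumerate}
\end{proposition}

Although $\sigma_j$ has large total mass, it behaves like a bounded measure on the sets that matter.

\begin{lemma}[Restriction]\label{restriction}
Suppose that the image of $U\subseteq\T$ under $\xi\mapsto b_jq^*\xi$ is covered by $Q^2$ arcs of length $1/H_j$. Then $\sigma_j(U)\ll1$. In particular this holds for $S_j$, and for any union of $K^7$ translates of $S_j'-S_j'$.
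\end{lemma}

\begin{proof}
After splitting $U$ into $O(1)$ parts, we may assume that the image lies within $1/(10H_j)$ of a $1/H_j$-separated set $\Psi$ with $|\Psi|\ll Q^2$. Put $b=b_jq^*$. By Parseval's identity,
\[
\sigma_j(U)\ll\E_x\sum_{\psi\in\Psi}\bigl|\E_{t\in[H_j]}\phi_j(x+bt)e(-\psi t)\bigr|^2.
\]
Apply \eqref{bessel} with $\Phi(t)=\kappa_j(x+bt)$. By Lemma \ref{uniform}(2), for all but a negligible proportion of $x$, the matrix $\mathcal G$ differs negligibly from the matrix for $\Phi=1$. The latter has norm at most $2$ by the large sieve. Hence $\sigma_j(U)\ll1+\E\,\omega_j\kappa_j=2$.

For the last assertion, the image of $S_j$ is covered by $O(K)$ such arcs, and that of $S_j'-S_j'$ by $O(KQ)$.
\end{proof}

We shall apply Proposition \ref{relative} on $\Omega=I_\circ\times I_\circ\times\T^n$, where $\theta\in\T^n$. The action is
\[
\tau_t(x,x',u)=(x+t,\,x'+t,\,u+\theta t)\qquad(t\in q\Z).
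\]
Let $F^*=F_{ML^2}$. The majorants are
\[
\Phi_0=\nu_\circ(x)\nu_\circ(x')F^*(u),\qquad\Phi_j=(\kappa_j(x)+2)(\kappa_j(x')+2)F(u)/Z_j\quad(1\leq j\leq k).
\]
We also put $\Phi^{(j)}=\omega_j(x)\omega_j(x')F^*(u)$. Let $W$ be a window of level $j$, and let $|a|\leq K$. Two applications of Lemma \ref{uniform}(2), one in $x$ and one in $x'$, show that
\begin{equation}\label{pair}
\E_{n\in W}a(n)(\kappa_j(x+n)+2)(\kappa_j(x'+n)+2)=9\,\E_{n\in W}a(n),
\end{equation}
up to an error which is negligible in $L^1(I_\circ\times I_\circ)$.

\begin{lemma}\label{majorants}
The functions $\Phi_j$ satisfy the hypotheses of Proposition \ref{relative}. Moreover, if $|g|\leq K^{10}$, $1\leq i\leq k$ and $y\in I$, then
\begin{equation}\label{dropy}
\E\,\Phi_0\cdot|\Av_ig|\circ\tau_{y^i}=\E\,\Phi^{(i)}|\Av_ig|+O(1/K).
\end{equation}
\end{lemma}

\begin{proof}
We write $\approx$ for equality up to a negligible error in $L^1(\Omega)$. Consider averages over $W\in\{W_j^-,W_j\}$, twisted by $a/s$ as in Lemma \ref{linear}. For $j\geq1$, \eqref{pair} and Lemma \ref{linear} show that the twisted average of $\Phi_j$ is
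\[
\approx1_{s=1}\cdot9Z_j^{-1}\sum_{m\in V_j\cap\Z^n}e^{-|m|/M}e(m\cdot u),
\]
which has modulus at most $9\cdot1_{s=1}$.

For $\Phi_0$, let $0\leq j\leq k$ and expand $\ell(x)\ell(x')F^*(u)$ by \eqref{poisson}. Under $\tau_t$, the term with indices $m',m'',m$ is multiplied by $e(((m+m'+m'')\cdot\theta)t)$, where $m'$ and $m''$ are padded with zeros. Apart from the tails, $m+m'+m''\in\M$. Let $\Gamma_j$ be $\bar v_j(x)\bar v_j(x')$ times the sum of the terms with $m+m'+m''\in V_j$. We apply Lemmas \ref{uniform} and \ref{linear} term by term. They show that the twisted averages of $\Phi_0$ and of $\Phi^{(j)}$ are both $\approx1_{s=1}\Gamma_j$. Taking $j=0$ and using Markov's inequality, we obtain the remaining hypothesis. Clearly $\E\Phi_0=1$.

Shifts by $W_i^-$ change $\Av_ig$ by $O(K^{10}/Q)$. So, at a cost $O(1/K)$, we may replace $\Phi_0$ and $\Phi^{(i)}$ in \eqref{dropy} by their averages over $W_i^-$, and then both by $\Gamma_i$. Only null phases occur in $\Gamma_i$, so $\Gamma_i\circ\tau_{y^i}\approx\Gamma_i$. This proves \eqref{dropy}.
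\end{proof}

\begin{proof}[Proof of Proposition \ref{inverse}]
Suppose that (1) fails. We split each $f_j$ into a structured part and a remainder, and treat the two in turn.

\medskip\noindent\emph{The decomposition.}
Fix $1\leq j\leq k$, and for $0<t\leq1$ put
\[
B_t=\{n\in b_j\Z:|n|\leq tL^3Y_j,\ \|\theta n\|\leq tL^3/M\}.
\]
By the pigeonhole principle, $|B_{1/2}|\geq|W_j^+|/K$. Since $(1+1/L)^{L^2/3}>K$, there is $t\in[1/2,1-L^{-2}]$ with $|B_{t+L^{-2}}|\leq(1+1/L)|B_t|$. Let $\beta$ be the uniform probability measure on $B_t$, and let $\mu=\beta*\beta$. Then $\mu\leq K/|W_j^+|$ pointwise and
\begin{equation}\label{muhat}
0\leq\hat\mu\leq1,\qquad\hat\mu=1-O(L^{-2})\ \text{ on }S_j.
\end{equation}
Define
\[
f_j^{\rm s}=\min\bigl(\omega_j^{-1/2}(\phi_j*\mu),\,2\bigr).
\]
By Lemma \ref{uniform}, we have $\omega_j^{-1/2}(\phi_j*\mu)\leq(1+O(1/L))\,\kappa_j*\mu\leq2$ for all but a negligible proportion of $x$. So the truncation acts only on a negligible set.

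\medskip\noindent\emph{The structured part.}
Let $E=\{x:f_j^{\rm s}(x)<\delta/(100k)\}$ and $a=\E1_Ef_0$. Then
\[
\|\beta*(1_E\phi_j)\|_2^2\leq\E\,1_E\phi_j\cdot(\phi_j*\mu)\leq\frac{\delta a}{100k}.
\]
By Lemma \ref{uniform}(1), the inner product of $\beta*(1_E\phi_j)$ with $\omega_j^{1/2}$ is at least $a/2$, up to a negligible error. Cauchy--Schwarz and \eqref{split} now give $a\leq\delta/(10k)$. Removing these $k$ sets from $A$, we obtain
\[
\E_xf_0(x)\prod_{j=1}^kf_j^{\rm s}(x)\geq\frac\delta2\Bigl(\frac\delta{100k}\Bigr)^k.
\]

Call $y\in I$ \emph{typical} if $\|\theta y^j\|\leq L/M$ for all $j$. By Lemma \ref{weight}(2), the other $y$ have $\nu$-measure $O(d/L)$. If $y$ is typical, then $y^j\in B_{L^{-2}}$. So $|\mu(\cdot-y^j)-\mu|$ has mass at most $2/L$. Applying Lemma \ref{uniform} with this weight, we get $f_j^{\rm s}(x+y^j)=f_j^{\rm s}(x)+O(1/L)$ for all but a negligible proportion of $x$. Therefore
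\begin{equation}\label{structured}
\E_xf_0(x)\prod_{j=1}^kf_j^{\rm s}(x+y^j)\gg\delta^{k+1}\qquad\text{for typical }y.
\end{equation}

\medskip\noindent\emph{The remainder.}
The difference between $\rho(y)$ and the left side of \eqref{structured} is $\sum_{i=1}^k\rho_i(y)$, where
\[
\rho_i(y)=\E_xf_0(x)\prod_{j=1}^kh_j(x+y^j),\qquad
h_j=\begin{cases}f_j^{\rm s}&j<i,\\ f_i-f_i^{\rm s}&j=i,\\ f_j&j>i.\end{cases}
\]
In all cases $|h_j|\leq\kappa_j+2$. We claim that
\begin{equation}\label{claim}
\E_{y\in I}\nu(y)\rho_i(y)^2\ll\gamma^{1/2}=\delta^{2k+4}.
\end{equation}
By Chebyshev's inequality, \eqref{structured} and \eqref{claim} imply (2). So it remains to prove \eqref{claim}.

The argument of Lemma \ref{weight}(2) shows that $F^*$ has mass $O(d/L)$ outside the set $U_0=\{u:\|u\|\leq1/(ML)\}$. For $u\in U_0$, \eqref{loglip} gives $F(u+\cdot)=(1+O(d/L))F$. Hence
\[
\nu(y)\ll\int F^*(u)\prod_{j=1}^k\frac{F(u+\theta y^j)}{Z_j}\,du.
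\]
Multiply by $\rho_i(y)^2$ and expand the square. We obtain the average in Proposition \ref{relative}, with
\[
g_0=f_0(x)f_0(x')F^*(u),\qquad g_j=h_j(x)h_j(x')F(u)/Z_j.
\]
By that proposition and Lemma \ref{majorants}, the left side of \eqref{claim} is $O(\mathcal E+w^{-c})$, where
\[
\mathcal E=\int F^*(u)\,\E_{x,x'}\,\omega_i(x)\omega_i(x')\Bigl|\sum_{n\in W_i}\lambda^u(n)h_i(x+n)h_i(x'+n)\Bigr|\,du
\]
and $\lambda^u(n)=F(u+\theta n)/(Z_iH_i)$. We have $w^{-c}\leq\gamma$ because $C_3$ is large.

Each $\lambda^u$ has mass at most $2$ by Lemma \ref{linear}. By \eqref{pair} and \eqref{split}, a part of $\lambda^u$ of mass $\epsilon$ contributes $O(\epsilon)$ to the average over $x,x'$, up to a negligible error. This remains true with the absolute values inside the sum. At a total cost $O(d/L)$ we may therefore make three changes.
\begin{itemize}
\item Restrict to $u\in U_0$, where $\lambda^u\leq2\lambda_i$.
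\item Restrict to $\|\theta n\|\leq L/M$, by Lemma \ref{weight}(2).
\item Replace $\omega_i(x)^{1/2}h_i(x+n)$ by $\tilde h(x+n)$, where $\tilde h=\phi_i-\phi_i*\mu$, and do the same for $x'$. This uses Lemma \ref{uniform}(1).
\end{itemize}
Now apply Cauchy--Schwarz in $(x,x')$ and use \eqref{split}. With $\tilde\sigma=(1-\hat\mu)^2\sigma_i$, we get $\mathcal E\ll\mathcal J^{1/2}+d/L$, where
\[
\mathcal J=\sum_{n,n'}\lambda_i(n)\lambda_i(n')\bigl|\E_x\tilde h(x+n)\tilde h(x+n')\bigr|^2=\iint|\hat\lambda_i(\xi-\xi')|^2\,d\tilde\sigma(\xi)\,d\tilde\sigma(\xi').
\]
We have $|\hat\lambda_i|\leq2$ everywhere. Expanding $F$ and summing geometric series gives $|\hat\lambda_i|\ll K/Q$ outside $S_i'$. Hence
\[
\mathcal J\ll\int\tilde\sigma(\xi+S_i')\,d\tilde\sigma(\xi)+1/K.
\]

By \eqref{muhat}, Lemma \ref{restriction} and the failure of (1), the integrand is at most $\gamma+O(1/L)$. The $\xi$ for which it is less than $K^{-4}$ contribute at most $1/K$. Among the other $\xi$, choose a maximal family for which the sets $\xi+S_i'$ are disjoint. This family has at most $K^7$ members, so these $\xi$ lie in $K^7$ translates of $S_i'-S_i'$. By Lemma \ref{restriction} they have total mass $O(1)$. Thus $\mathcal J\ll\gamma$, which proves \eqref{claim}.
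\end{proof}

\section{Energy Increment}

We now iterate Proposition \ref{inverse}. The number of frequencies must grow only additively from one scale to the next. This is possible because the constant in Lemma \ref{restriction} does not depend on the earlier weights.

\begin{lemma}[One scale]\label{stage}
Let $1\leq i\leq1/\delta$. Let $\nu_0,\dots,\nu_{i-1}$ be Bohr weights which are all earlier than $(q,Y,\theta)$, and let $A_0,\dots,A_{i-1}$ be sets with $\nu_h(A_h)\geq\delta$. Suppose that $\theta$ has at most $d/2$ coordinates, and that \eqref{large} survives any $d^5$ refinements.

Then we can make at most $d^5$ refinements, and append $O(1/(\delta\gamma))$ coordinates to $\theta$, so that the following holds. The new state is clean for the new $\theta$ and for every $\nu_h$, and alternative (2) of Proposition \ref{inverse} holds for every pair $(\nu_h,A_h)$.
\end{lemma}

\begin{proof}
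Call the systems \eqref{oldsystems} of $\nu_0,\dots,\nu_{i-1}$ the \emph{old} systems. Repeat the following round.
\begin{enumerate}
\item[(a)] Use Lemma \ref{cleaning} repeatedly, until the state is clean for $\theta$ and for all old systems.
\item[(b)] If the null space of some old system has changed since the previous round, delete all the coordinates appended to $\theta$ so far. The state is still clean for the shorter vector.
\item[(c)] If alternative (1) of Proposition \ref{inverse} fails for every $h$, stop. Otherwise take one frequency $\xi$ that it provides, append it to $\theta$, and make the refinement with $t=1$.
\end{enumerate}
The sum of the ranks of the old systems never decreases, and is at most $k^2d/\delta\leq d^2$. So at most $d^2$ refinements are made on their account, and there are at most $d^2$ deletions.

Between two deletions the measures $\sigma_{h,j}$ attached to $(\nu_h,A_h)$ do not change. Consider the energy
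\[
\sum_{h<i}\sum_{j=1}^k\sigma_{h,j}(S_j).
\]
By \eqref{refine}, each $S_j$ can only grow when the state is refined or a coordinate is appended. In step (c) the parameter $M$ is multiplied by $L^{10}$. Also, $|q^*\beta|_j\leq q^*Q^2$ implies $|\beta|_j'\leq Q^2/T^3\leq L^{-5}$. So after this step $S_j$ contains the former set $\xi+S_j'$, and the energy has increased by more than $\gamma$.

By Lemma \ref{restriction} the energy is $O(1/\delta)$ at every clean state. Hence $O(1/(\delta\gamma))$ coordinates are appended between deletions, and the dimension never exceeds $d$. In each round at most $(k+1)d$ refinements are made on account of $\theta$. So the procedure stops after $O(d^4)\leq d^5$ refinements. When it stops, Proposition \ref{inverse} gives alternative (2) for every $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta=1/(r+C_0)$, with $C_0$ large in terms of $k$. We construct Bohr weights $\nu_0,\dots,\nu_r$ on progressions $I_i=q_i\Z\cap[X_i]$. For each $i$ we let $A_i$ be the intersection of $I_i$ with a colour class, chosen so that $\nu_i(A_i)\geq1/r\geq\delta$.

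Start with $\nu_0=1$ on $[N]$. Given $\nu_0,\dots,\nu_{i-1}$, let $q$ be the least common multiple of $q_{i-1}$ and the primes up to $w$. Let $Y=(X_{i-1}/T)^{1/k}$, and let $\theta$ be the frequency vector of $\nu_{i-1}$ with a zero appended. Apply Lemma \ref{stage}, and let $\nu_i$ be the Bohr weight attached to the resulting state and vector.

We check that this is legitimate. The total number of coordinates is $O(\delta^{-2}\gamma^{-1})=O(\delta^{-4k-10})$, which is at most $d/2$. There are at most $d^6$ refinements altogether. Each introduces at most $\log_2(TK)$ new prime factors, since $q^*$ introduces none. Thus every modulus $q$ that occurs has at most $\delta^{-O(1)}$ prime factors. It follows that $q^*\leq\exp(\delta^{-O(1)})$, and then that $q\leq\exp(\delta^{-O(1)})$. Moreover $X_i\geq X_{i-1}^{1/k}T^{-7d^5}$. Since $k\geq2$, induction gives
\[
X_i\geq N^{k^{-i}}T^{-14d^5}\qquad(0\leq i\leq r).
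\]
The same bounds hold for all intermediate states. So \eqref{large} holds throughout if $N\geq\exp(Cr^Ck^r)$ with $C$ large. We also have $|I_i|\geq N^{k^{-i}}\exp(-\delta^{-O(1)})$.

Two of the $r+1$ sets have the same colour, say $A_h$ and $A_i$ with $h<i$. Let $\rho$ be the counting function of $(\nu_h,A_h)$ at the state of $\nu_i$. By Lemma \ref{stage}, the set of $y\in A_i$ with $\rho(y)\geq c\delta^{k+1}$ has $\nu_i$-measure at least $\delta/2$. So it has $\gg\delta|I_i|/K$ elements.

The summand defining $\rho$ is at most $K^{2k+2}$, and the $x$ which are not interior contribute negligibly. Hence for each of these $y$ there are $\gg\delta^{k+1}|I_h|/K^{2k+2}$ integers $x$ with $x,x+y,\dots,x+y^k\in A_h$. Since $h\leq r-1$ and $i\leq r$, the number of monochromatic patterns is at least
\[
\exp(-\delta^{-O(1)})\,N^{k^{1-r}}N^{k^{-r}}\geq\exp(-Cr^C)\,N^{(k+1)/k^r}.
\]
The formula for $\log\log B_k(r)$ follows from this and the bound $B_k(r)\geq2^{k^{r-1}}$ of the introduction.
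\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Carry out only the first step of the construction above, with the given $\delta$ and with $A_0=A$. Here $\nu_0=1$, so $f_j=1_A$ for all $j$. Apart from a negligible proportion of $x$ near the ends of $[N]$, the quantity $N\rho(y)$ counts the $x$ with $x,x+y,\dots,x+y^k\in A$. The conclusion is alternative (2) of Proposition \ref{inverse} for the weight $\nu_1$.
\end{proof}

\end{document}
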